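\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}

\title{A Short Proof of the Induced Matching Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced matching theorem of Bauer and Lesnick says that a morphism of pointwise finite dimensional persistence modules with small kernel and cokernel induces a close matching between their barcodes. We give a short proof of the full theorem, for the same matching. It rests on one observation: the $i$th longest bar with right endpoint $d$ consists of those times at which the module has an $i$-dimensional subspace whose nonzero vectors all die at~$d$. Such subspaces can be carried along inclusions and transition maps. This gives both the existence of the matching and the bounds on its quality.
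\end{abstract}

\section{Introduction}

Persistent homology summarizes a filtered space by a \emph{barcode}, a multiset of intervals in $\R$ called \emph{bars}. The barcode records how a \emph{persistence module}, a diagram of vector spaces indexed by $\R$, splits into indecomposable summands. Its usefulness for noisy data depends on its stability under perturbation. Cohen-Steiner, Edelsbrunner, and Harer proved stability for the barcodes of functions \cite{CEH}. Chazal et al.\ extended this to the \emph{algebraic stability theorem}, which applies directly to persistence modules \cite{CCGGO,CSGO}.

\paragraph{The Induced Matching Theorem}
Bauer and Lesnick \cite{BL15} derived algebraic stability from a more precise result about a single morphism $f:M\to N$ of pointwise finite dimensional modules. They match the bars of $M$ to those of $\im f$ by sorting the bars with a common left endpoint by length. In the same way, they match the bars of $\im f$ to those of $N$ using right endpoints. The composite is the \emph{induced matching} $\X_f$. Roughly, their theorem says that
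\begin{enumerate}[(i)]
\item $\X_f$ moves the endpoints of a bar only to the left,
\item if the bars of $\coker f$ have length at most $\epsilon$, then left endpoints move by at most $\epsilon$, and every bar of $N$ longer than $\epsilon$ is matched,
\item if the bars of $\ker f$ have length at most $\epsilon$, then right endpoints move by at most $\epsilon$, and every bar of $M$ longer than $\epsilon$ is matched.
\end{enumerate}
The precise statement, which distinguishes open from closed endpoints, is Theorem~\ref{thm:main} below.

\paragraph{Earlier Proofs}
The proof in \cite{BL15} has two stages. The first is a structure theorem for submodules. To count the bars that end at $d$ and contain a given interval, one chooses a time close enough to $d$ and expresses the count as the dimension of an intersection of images and kernels. In the second stage, one shows that $\X$ is functorial on monomorphisms, introduces a truncated submodule $N^\epsilon\subseteq\im f$, determines its barcode and the matching induced by $N^\epsilon\subseteq N$, and compares three matchings. The statements about quotients and kernels follow by dualizing modules, barcodes, and matchings.

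Bauer and Lesnick later gave a more systematic variant \cite{BL20}. It includes a second proof of the first stage, based on ranks, and carries out the second stage in a Puppe-exact category of barcodes. The reliance on functoriality and on an auxiliary module remains.

Algebraic stability also has proofs by other methods. Bjerkevik \cite{Bj} combines a rank estimate with Hall's marriage theorem. Moy \cite{Moy} reduces a matrix in the case of finitely many bars and then passes to the general case by approximation. These arguments start from an interleaving and yield matchings that need not be $\X_f$, so they do not give the theorem considered here.

\subsection{Bars via Subspaces}

Our proof starts from a description of each individual bar that does not refer to a decomposition (Lemma~\ref{lem:bars}):
\begin{quote}
The $i$th longest bar of $P$ with right endpoint $d$ contains $t$ if and only if $P_t$ has an $i$-dimensional subspace whose nonzero vectors all die at $d$.
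\end{quote}
Left endpoints have the same description, with covectors in place of vectors.

Now a subspace of this kind in $\im f$ is also one in $N$. Conversely, if the bars of $\coker f$ are short, then such a subspace in $N$ lands in $\im f$ after a short time. These two remarks are the whole comparison between the barcodes of $\im f$ and $N$.

The saving comes from not requiring the subspace to be canonical. Since any subspace will serve, the count can be made at any time $t$, and both stages of the earlier proofs become applications of one lemma. We need no choice of a time near $d$, no auxiliary module, no functoriality of matchings, and no duality theory for barcodes or matchings. The only result we quote is the decomposition theorem of Crawley-Boevey \cite{CB}, which is already needed to state the theorem.

\paragraph{Related Ideas}
The matching $\X_f$, and the plan of studying it by counting bars with a common endpoint, are due to Bauer and Lesnick. Lemma~\ref{lem:bars} is modeled on Sylvester's law of inertia and the Courant--Fischer principle. Its closest precedent in persistence that we know of is in the work of Usher and Zhang \cite{UZ}. They describe the length of the $k$th longest finite bar of a filtered complex using $k$-dimensional subspaces whose nonzero elements all persist for a given time. We prescribe the exact time of death instead, which identifies the bar itself. The projection used to prove the lemma is a form of the usual pivot argument. A related matrix statement is due to Bubenik, Scott, and Stanley \cite{BSS}: for a monomorphism between finite sums of interval modules, the blocks belonging to a common right endpoint can be made diagonal.

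\section{Preliminaries}

\subsection{Persistence Modules and Barcodes}

\paragraph{Persistence Modules}
Fix a field $K$. A \emph{persistence module} $P$ is a functor from the ordered set $\R$ to $K$-vector spaces. We write $P_t$ for its spaces and $\varphi_P(s,t):P_s\to P_t$, $s\le t$, for its \emph{transition maps}. Morphisms are natural transformations, and their kernels, images, and cokernels are formed pointwise. We call $P$ \emph{pointwise finite dimensional (p.f.d.)} if every $P_t$ has finite dimension. For $\epsilon\ge0$, we call $P$ \emph{$\epsilon$-trivial} if $\varphi_P(t,t+\epsilon)=0$ for all $t$.

\paragraph{Barcodes}
Every p.f.d.\ module is a direct sum of interval modules. In terms of bases, this reads as follows.

\begin{theorem}[Crawley-Boevey \cite{CB}]\label{thm:CB}
For every p.f.d.\ module $P$, there are a multiset $\B_P$ of nonempty intervals in $\R$ and vectors $e_I(t)\in P_t$, for $I\in\B_P$ and $t\in I$, such that
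\begin{enumerate}[(i)]
\item for each $t$, the vectors $e_I(t)$ with $t\in I$ form a basis of $P_t$,
\item for $s\in I$ and $s\le t$, the vector $\varphi_P(s,t)\,e_I(s)$ is $e_I(t)$ if $t\in I$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

The multiset $\B_P$ is the \emph{barcode} of $P$. It is well known to be unique, and this also follows from Lemma~\ref{lem:bars}. Copies of the same interval are numbered and count as different bars. A \emph{matching} between two barcodes is a bijection between a subset of one and a subset of the other.

\subsection{Decorated Endpoints and Enumerations of Bars}

\paragraph{Decorated Endpoints}
As in \cite{CSGO,BL15}, the set of \emph{endpoints} is $\E=\{t^-,t^+\mid t\in\R\}\cup\{-\infty,\infty\}$. We order $\R\cup\E$ by
\[
-\infty<s^-<s<s^+<t^-<\infty\qquad\text{for real } s<t.
\]
Between any two distinct endpoints there is a real number. Each nonempty interval has the form
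\[
\langle b,d\rangle=\{t\in\R\mid b<t<d\}
\]
for unique endpoints $b<d$; for instance, $[0,1)=\langle 0^-,1^-\rangle$. Translation by $a\in\R$ is given by $t^\pm+a=(t+a)^\pm$ and $\pm\infty+a=\pm\infty$, and it preserves the order.

\paragraph{Enumerations of Bars}
Let $P$ be p.f.d. The bars of $P$ with right endpoint $d$ are nested. Each is contained in only finitely many others, because only finitely many bars contain a given point. We can therefore list them as
\[
R_1(P,d)\supseteq R_2(P,d)\supseteq\cdots,
\]
with copies of an interval taken in the order of their numbers. Likewise, we list the bars with left endpoint $b$ as
\[
L_1(P,b)\supseteq L_2(P,b)\supseteq\cdots.
\]
If a list is finite, we continue it with empty sets, which are not bars.

\section{An Intrinsic Description of Bars}

We say that a vector $x\in P_t$ \emph{dies at} the endpoint $d>t$ if, for all real $u\ge t$,
\[
\varphi_P(t,u)\,x\ne0\iff u<d.
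\]
We say that a covector $\lambda\in P_t^*$ \emph{is born at} the endpoint $b<t$ if, for all real $r\le t$,
\[
\lambda\circ\varphi_P(r,t)\ne0\iff r>b.
\]
These conditions determine $d$ and $b$ uniquely. A subspace of $P_t$ \emph{dies at $d$} if all of its nonzero elements do. Likewise, a subspace of $P_t^*$ \emph{is born at $b$} if all of its nonzero elements are.

\begin{lemma}\label{lem:bars}
Let $P$ be p.f.d., and let $b,d\in\E$, $t\in\R$, and $i\ge1$.
\begin{enumerate}[(i)]
\item $t\in R_i(P,d)$ if and only if some $i$-dimensional subspace of $P_t$ dies at $d$.
\item $t\in L_i(P,b)$ if and only if some $i$-dimensional subspace of $P_t^*$ is born at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the basis of Theorem~\ref{thm:CB} and its dual basis, a vector $x\in P_t$ or covector $\lambda\in P_t^*$ has one coordinate for each bar containing $t$. Call the set of bars with nonzero coordinate its \emph{support}. Then $\varphi_P(t,u)\,x\ne0$ exactly when some bar in the support of $x$ contains $u$, and $\lambda\circ\varphi_P(r,t)\ne0$ exactly when some bar in the support of $\lambda$ contains $r$. So a nonzero vector dies at the largest right endpoint in its support, and a nonzero covector is born at the smallest left endpoint in its support.

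For (i), let $S$ be the set of bars that contain $t$ and have right endpoint $d$. Since our list is decreasing, $t\in R_i(P,d)$ if and only if $|S|\ge i$. The basis vectors of any $i$ bars in $S$ span a subspace that dies at $d$. Conversely, if $V\subseteq P_t$ dies at $d$, then every nonzero vector of $V$ has a nonzero coordinate in $S$. The coordinate projection $V\to K^S$ is thus injective, and $\dim V\le|S|$.

The same argument proves (ii), with $S$ the set of bars that contain $t$ and have left endpoint~$b$.
\end{proof}

\section{Induced Matchings of Barcodes}

In this section, $f:M\to N$ is a morphism of p.f.d.\ modules and $Q=\im f$.

\subsection{The Bars of the Image}

\begin{proposition}\label{prop:image}
Let $b,d\in\E$ and $i\ge1$, and let $s\le t$ be real numbers.
\begin{enumerate}[(i)]
\item $R_i(Q,d)\subseteq R_i(N,d)$. If $s,t\in R_i(N,d)$ and $\varphi_{\coker f}(s,t)=0$, then $t\in R_i(Q,d)$.
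\item $L_i(Q,b)\subseteq L_i(M,b)$. If $s,t\in L_i(M,b)$ and $\varphi_{\ker f}(s,t)=0$, then $s\in L_i(Q,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A nonzero vector of $Q$ dies at the same endpoint in $Q$ as in $N$, so Lemma~\ref{lem:bars} gives the inclusion.

For the second claim, the lemma provides an $i$-dimensional subspace $V\subseteq N_s$ that dies at $d$. Since $t<d$, the map $\varphi_N(s,t)$ is injective on $V$, and the image of $V$ also dies at $d$. This image lies in $Q_t$, because $\varphi_{\coker f}(s,t)=0$. By the lemma, $t\in R_i(Q,d)$.

(ii) For each $u$, the map $\lambda\mapsto\lambda\circ f_u$ identifies $Q_u^*$ with the space of covectors on $M_u$ that vanish on $\ker f_u$. For $r\le u$ we have
\[
\lambda\circ f_u\circ\varphi_M(r,u)=\lambda\circ\varphi_Q(r,u)\circ f_r,
\]
and $f_r$ maps onto $Q_r$. Hence a nonzero covector of $Q$ is born at the same endpoint in $Q$ as in $M$, and Lemma~\ref{lem:bars} gives the inclusion.

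For the second claim, the lemma provides an $i$-dimensional subspace $V\subseteq M_t^*$ that is born at $b$. Since $s>b$, the map $\lambda\mapsto\lambda\circ\varphi_M(s,t)$ is injective on $V$, and the image of $V$ is also born at $b$. This image lies in $Q_s^*$, because $\varphi_M(s,t)$ vanishes on $\ker f_s$. By the lemma, $s\in L_i(Q,b)$.
\end{proof}

\begin{remark}
When $f$ is a monomorphism or an epimorphism, the two inclusions give the structure theorem for submodules and quotients \cite[Theorem~4.2]{BL15}.
\end{remark}

\subsection{The Induced Matching}\label{sec:matching}

Each bar $I=\langle b,d'\rangle$ of $Q$ has a unique position in each of two lists, say
\[
I=L_i(Q,b)=R_k(Q,d').
\]
By Proposition~\ref{prop:image}, both $L_i(M,b)$ and $R_k(N,d')$ contain $I$. They are therefore nonempty, and so are bars. The \emph{induced matching} $\X_f$ pairs these two bars, for every bar $I$ of $Q$.

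Either of the labels $(b,i)$ and $(d',k)$ determines $I$, so $\X_f$ is a matching between $\B_M$ and $\B_N$. It is the matching of \cite[Section~5]{BL15}, where $I\mapsto L_i(M,b)$ and $I\mapsto R_k(N,d')$ are called the canonical injections. By construction, a bar $L_i(M,b)$ is matched exactly when $L_i(Q,b)$ is nonempty, and a bar $R_k(N,d')$ is matched exactly when $R_k(Q,d')$ is nonempty.

\section{The Induced Matching Theorem}

It remains to restate Proposition~\ref{prop:image} in terms of endpoints.

\begin{theorem}[{Induced Matching Theorem \cite[Theorem~6.1]{BL15}}]\label{thm:main}
Let $f:M\to N$ be a morphism of p.f.d.\ persistence modules, and let $\epsilon\ge0$. Write $\langle b,d\rangle$ for bars of $M$ and $\langle b',d'\rangle$ for bars of $N$.
\begin{enumerate}[(i)]
\item Every pair matched by $\X_f$ satisfies $b'\le b<d'\le d$.
\item If $\coker f$ is $\epsilon$-trivial, then every bar of $N$ with $b'+\epsilon<d'$ is matched, and every matched pair satisfies $b'\le b\le b'+\epsilon$.
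\item If $\ker f$ is $\epsilon$-trivial, then every bar of $M$ with $b+\epsilon<d$ is matched, and every matched pair satisfies $d-\epsilon\le d'\le d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A matched pair comes from the bar $\langle b,d'\rangle$ of $Q=\im f$, which is nonempty and is contained in both members of the pair.

(ii) Let $\langle b',d'\rangle=R_k(N,d')$ be a bar, and put $I=R_k(Q,d')$. By Proposition~\ref{prop:image}\,(i) with $s=t-\epsilon$, the set $I$ contains every real $t$ with
\[
b'+\epsilon<t<d'.
\]
If $b'+\epsilon<d'$, then such a $t$ exists, so $I$ is nonempty and the bar is matched. Whenever the bar is matched to $\langle b,d\rangle$, we have $I=\langle b,d'\rangle$. If $b'+\epsilon<b$, a real number between these two endpoints would lie in $I$ and be less than $b$, which is impossible. Hence $b\le b'+\epsilon$.

(iii) Let $\langle b,d\rangle=L_i(M,b)$ be a bar, and put $I=L_i(Q,b)$. By Proposition~\ref{prop:image}\,(ii) with $t=s+\epsilon$, the set $I$ contains every real $s$ with
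\[
b<s<d-\epsilon.
\]
If $b+\epsilon<d$, then such an $s$ exists, so the bar is matched. Whenever the bar is matched to $\langle b',d'\rangle$, we have $I=\langle b,d'\rangle$. If $d'<d-\epsilon$, a real number between these two endpoints would lie in $I$ and be greater than $d'$. Hence $d-\epsilon\le d'$.
\end{proof}

\subsection{Algebraic Stability}

For completeness, we recall from \cite{BL15} how algebraic stability follows. For $\delta\ge0$, let $N(\delta)$ be the shifted module with $N(\delta)_t=N_{t+\delta}$. Its bars are those of $N$, translated by $-\delta$. A \emph{$\delta$-interleaving} consists of morphisms $f:M\to N(\delta)$ and $g:N\to M(\delta)$ such that, for all $t$,
\[
g_{t+\delta}\circ f_t=\varphi_M(t,t+2\delta),\qquad f_{t+\delta}\circ g_t=\varphi_N(t,t+2\delta).
\]
A \emph{$\delta$-matching} is a matching that covers every bar $\langle b,d\rangle$ of either barcode with $b+2\delta<d$, and under which corresponding endpoints $c,c'$ of matched bars satisfy $c-\delta\le c'\le c+\delta$.

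\begin{corollary}
If $(f,g)$ is a $\delta$-interleaving of p.f.d.\ modules $M$ and $N$, then $\X_f$ followed by translation by $\delta$ is a $\delta$-matching between $\B_M$ and $\B_N$.
\end{corollary}

\begin{proof}
The first interleaving identity shows that $\ker f$ is $2\delta$-trivial, and the second shows that $\coker f$ is $2\delta$-trivial. By Theorem~\ref{thm:main}, $\X_f$ covers all of the required bars and moves each endpoint to the left by at most $2\delta$. After translation by $\delta$, each endpoint has moved by at most $\delta$.
\end{proof}

\end{document}
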